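\documentclass{amsart}
\usepackage{amssymb,stmaryrd,eucal}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{result}[thm]{Result}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\sa}[1]{\mathsf{#1}}
\newcommand{\ev}[1]{\llbracket #1\rrbracket}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BT}{\mathbb{T}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Groups in Randomizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T^R$ be the Keisler randomization of a countable complete first order theory $T$.
We classify the groups that are interpretable, or just hyperdefinable, in $T^R$, with no
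tameness assumption on $T$. Up to bounded index and bounded central subgroups, each of them is
the group of random elements of a measurable family of hyperdefinable groups of $T$, and this
family is unique. For a group definable in the randomization of a real closed field, the
family consists of semialgebraic groups. Every connected group interpretable in an atomless
probability algebra is the group of random elements of a family of compact groups, modulo a
compact central subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Keisler [Ke] attached to each complete first order theory $T$ a theory $T^R$ of random
variables with values in models of $T$. In the form given to it by Ben Yaacov and Keisler [BK],
$T^R$ is a complete continuous theory. Its models have a home sort of random elements and a
sort of events. The two are linked by the maps that send a tuple $a$ to the event
$\ev{\varphi(a)}$ on which it satisfies a formula $\varphi$.

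Stability passes from $T$ to $T^R$ [BK], but simplicity does not [Be2]. Andrews, Goldbring and
Keisler began a geometric study of $T^R$ beyond the stable case. They described definable and
algebraic closure in [AGK1], and in [AGK2] they looked for independence relations and asked
about imaginaries. In any theory, one of the main purposes of these tools is to find out which
groups and fields it interprets. This paper answers the resulting question:
\emph{Does every group interpretable in $T^R$ come from groups of $T$?}

The evident examples are what we call \emph{pointwise groups}. One takes a measurable family
$H_\omega$ of hyperdefinable groups of $T$, and forms the group of all random elements $h$ with
$h(\omega)\in H_\omega$. There are other examples, because a definable function in $T^R$ may
depend on the joint distribution of its arguments as well as on their values. For instance, the
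expected value of a bounded cocycle defines a central extension of a pointwise group by a torus.

Our main theorem (Theorem \ref{t-main}) says that all such effects are of bounded size. Let $T$
be any countable complete theory, and let $G$ be any hyperdefinable group in $T^R$. Then $G$ has
a least invariant subgroup $G^\circ$ of bounded index, which does not depend on the parameters.
There are a bounded central subgroup $Z$ of $G^\circ$, a pointwise group $H$, and a surjective
homomorphism
$$H\longrightarrow G^\circ/Z$$
with bounded central kernel. Moreover, $G$ determines the groups $H_\omega$ up to definable
isomorphism, almost surely. Neither $Z$ nor the kernel can be omitted in general.

More can be said in special cases. If $T$ is stable, one can take $Z=1$ and the kernel is
compact. This describes the groups interpretable in atomless probability algebras. If $G$ is
definable in the home sort, then the $H_\omega$ are interpretable in $T$. They are therefore
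semialgebraic for real closed fields and algebraic for algebraically closed fields. Finally, no
randomization interprets an infinite field.

Earlier work dealt with groups that are given as pointwise groups, or as subgroups of one.
Berenstein [Br] described the type-definable subgroups of a measure algebra under symmetric
difference. Berenstein and Mu\~noz [BMu] proved that the randomization of a definable group is
connected, under stability or under NIP and amenability hypotheses. Carmona and Onshuus [CO]
showed that randomization turns definable amenability into definable extreme amenability.
We know of no earlier classification, even for probability algebras. The closest precedents for
our first step are the papers of Berarducci and Mamino [BMa] and Wagner [Wa], which decompose
groups in two orthogonal sorts under stability or simplicity hypotheses. The connection is that
naming an event cuts a model of $T^R$ into two orthogonal parts.

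For arbitrary $T$ we have no generic types and no chain conditions. In their place we use the
fact that a product of any number of group elements is again a single element, subject to
compactness. We apply this to a product of conjugates, to a product of high powers, and to a
random word. The last application shows that, in the groups we construct, every small set has a
two-sided translate inside one complete type. A convexity argument then recovers the groups
$H_\omega$.

The paper is arranged as follows. Section 2 contains background and an averaging lemma.
Section 3 defines pointwise groups. In Section 4 we attach a normal subgroup of $G$ to each
event, and show that disjoint events give commuting subgroups. Section 5 treats $G^\circ$ and
$Z$. In Section 6 we build from $G$ a group that splits as a direct product along every event,
and prove that all such groups are pointwise. Section 7 contains the main theorem, its
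refinements, and examples.

For continuous logic we refer to [BBHU] and [BU], and for randomizations to [AGK1], [Be2], [BK]
and [Ke].

\section{Preliminaries on Randomizations}

\subsection{The Theory $T^R$}

Let $T$ be a complete theory in a countable language whose models have at least two elements.
For convenience we fix an uncountable inaccessible cardinal $\upsilon$ and a saturated model
$\cu N=(\cu K,\cu E)$ of $T^R$ of cardinality $\upsilon$. \emph{Small}, or \emph{bounded}, means
of cardinality less than $\upsilon$. By [AGK1, Proposition 2.1.10] we may regard $\cu E$ as the
measure algebra of an atomless probability space $(\Omega,\mu)$. The elements of $\cu K$ are
then functions, modulo null sets, from $\Omega$ to an $\aleph_1$-saturated model $\cu M$ of $T$.

The Boolean operations on $\cu E$ are written $\sqcap,\sqcup,\neg,\top,\bot$, and its order is
$\sqsubseteq$. Every family of events has a supremum, which is already the supremum of a
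countable subfamily. A \emph{tuple} is a finite or countable sequence from $\cu K$. Parameter
sets and other sequences may contain events, which occur in first order formulas as
propositional parameters. We write $\cu E(B)$ for the $\sigma$-algebra generated by the events
$\ev{\varphi}$, where $\varphi$ has parameters in $B$, and $\mu[\,\cdot\mid B]$ for conditional
probability given $\cu E(B)$.

\begin{result}\label{f-basic}
([BK, Theorem 2.9 and Proposition 2.7], [AGK1, Lemma 2.1.8])
\begin{enumerate}
\item (Quantifier elimination) The numbers $\mu\ev{\varphi(a)}$, for first order $\varphi$ with
parameters in $B$, determine $\tp(a/B)$.
\item (Fullness) For each formula $\varphi(x)$ with parameters there is $a$ with
$\ev{\varphi(a)}=\ev{\exists x\,\varphi(x)}$. Each event has the form $\ev{a=b}$.
\item (Gluing) For all $a,b$ and each event $\sa A$, there is an element $a\oplus_{\sa A}b$ that
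equals $a$ on $\sa A$ and equals $b$ off $\sa A$.
\end{enumerate}
\end{result}

Events and sequences are glued in the same way. By saturation, one can also glue along
countable partitions.

\subsection{Permanent Assumptions}

The letter $C$ denotes a countable parameter set containing at least one element of $\cu K$, and
$\Gamma=\Aut(\cu N/C)$.

A \emph{hyperdefinable set} over $C$ is a quotient $X/E$, where $X$ is a set of tuples, $E$ is an
equivalence relation on $X$, and both are type-definable over $C$. The class of $a$ is written
$[a]$. A relation on hyperdefinable sets is \emph{type-definable} if its preimage is. A map is
\emph{definable} if its graph is type-definable. A \emph{hyperdefinable group} is a
hyperdefinable set with a definable group operation. This includes every group that is definable
or type-definable in an imaginary sort of $T^R$. We use the same terms in $\cu M$, again with
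countably many variables and parameters.

Type-definable relations are closed under conjunction and existential quantification. They are
also closed under universal quantification over entire sorts, by the quantifier $\sup$. The
relation $\equiv_B$ of conjugacy under $\Aut(\cu N/B)$ is type-definable. A hyperdefinable set
over $C$ has at most $2^{\aleph_0}$ orbits under $\Gamma$, and each orbit is type-definable.
An element fixed by $\Gamma$ is called \emph{constant}. A small hyperdefinable group is a compact
Hausdorff group when its type-definable subsets are taken as the closed sets.

From now on, $G=X/E$ is a hyperdefinable group over $C$ in $\cu N$.

\subsection{Automorphisms and Free Partitions}

Suppose that $\sigma\in\Gamma$ fixes the event $\sa A$. Then
$$\sigma_{\sa A}(a)=\sigma a\oplus_{\sa A}a$$
defines an element of $\Gamma$, and $\sigma=\sigma_{\sa A}\sigma_{\neg\sa A}$. Let
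$\Gamma_{\sa A}$ be the group of all $\sigma\in\Gamma$ that change nothing off $\sa A$. Groups
belonging to disjoint events commute. The elements of $\Gamma$ that fix each part of a finite
partition $(\sa A_i)$ form the group $\prod_i\Gamma_{\sa A_i}$. We have $a'\in\Gamma_{\sa A}a$
if and only if $a\equiv_{C\sa A}a'$ and $a=a'$ off $\sa A$. This condition is type-definable in
$(a,a',\sa A)$.

An event or finite partition is \emph{free over} a small set $B$ if it is probabilistically
independent of $\cu E(BC)$.

\begin{rmk}\label{r-free}
We will use the following facts without comment.
\begin{enumerate}
\item Partitions that are free over $B$ exist with any prescribed measures, and these measures
determine their type over $BC$.
\item If $a$ is obtained by gluing sequences $a_i$ along a partition $(\sa F_i)$ that is free
over $B$ together with all the $a_i$, then
$\mu\ev{\varphi(a)}=\sum_i\mu(\sa F_i)\,\mu\ev{\varphi(a_i)}$ for all $\varphi$ over $BC$.
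\item If $f$ is $\cu E(C)$-measurable and $0\le f\le\mu[\sa A\mid C]$, then
$f=\mu[\sa B\mid C]$ for some $\sa B\sqsubseteq\sa A$. Any two such events $\sa B$ are conjugate
under $\Gamma_{\sa A}$.
\end{enumerate}
They follow from quantifier elimination and saturation. For existence in (3), use a uniform
random variable independent of $\cu E(C\sa A)$.
\end{rmk}

\begin{rmk}
We do not use the main theorem of [AGK2], and a caution about it is in order. Its proof needs
base monotonicity for the relation ``$\cu E(AD)$ and $\cu E(BD)$ are conditionally independent
over $\cu E(D)$'' ([AGK2, Lemma 6.1.3]), and this fails. For dense linear orders without
endpoints, a single random element defines only trivial events. So if $\mu\ev{a<b}=1/2$, the
relation holds between $a$ and $ab$ over $\emptyset$, but not over $b$.
\end{rmk}

The next lemma is a form of Ben Yaacov's theorem [Be2] that types in $T^R$ are Lascar types.
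We will need its proof as well.

\begin{lemma}\label{l-average}
Let $B\supseteq C$ be small, let $a\equiv_Ba'$, and let $d$ be a small sequence. There is
$d'\equiv_Bd$ such that $a\equiv_{Bd'}a'$.
\end{lemma}

\begin{proof}
Take $\sigma\in\Aut(\cu N/B)$ with $\sigma a=a'$. Glue $d,\sigma d,\ldots,\sigma^{N-1}d$ along a
partition into $N$ parts of equal measure, free over these sequences and $Baa'$. Call the result
$d_N$. Then $d_N\equiv_Bd$, and for $\varphi$ over $B$,
\begin{align*}
\mu\ev{\varphi(a,d_N)}&=\frac1N\sum_{n<N}\mu\ev{\varphi(a,\sigma^nd)},\\
\mu\ev{\varphi(a',d_N)}&=\frac1N\sum_{n<N}\mu\ev{\varphi(a,\sigma^{n-1}d)}.
\end{align*}
These numbers differ by at most $1/N$. Saturation now gives $d'$.
\end{proof}

\begin{cor}\label{c-small}
\begin{enumerate}
\item A small $\Gamma$-invariant subset of $G$ consists of constants.
\item Let $B\supseteq C$ be small, and let $J\le G$ have small index and be invariant under
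$\Aut(\cu N/B)$. Then $g^{-1}\sigma g\in J$ for all $g\in G$ and $\sigma\in\Aut(\cu N/B)$.
\end{enumerate}
\end{cor}

\begin{proof}
Both parts follow once we show that an invariant equivalence relation with a small number of
classes, on an orbit of tuples under $\Aut(\cu N/B)$, has only one class. Let $d$ list
representatives of the classes. Given $a,a'$ in the orbit, take $d'$ as in the lemma. It also
lists representatives, and the entry of $d'$ that is equivalent to $a$ is equivalent to $a'$.
\end{proof}

\section{Pointwise Groups}

\subsection{Pointwise Sets}

\begin{df}
Let $\pi(x,z)$ be a partial type of $T$ in countably many variables, and let $c$ be a tuple. Put
$$\pi^R(c)=\{a\mid\cu M\models\pi(a(\omega),c(\omega))\text{ almost surely}\}.$$
Sets of this form are called \emph{pointwise}. The \emph{fiber} at $\omega$ is the set defined
in $\cu M$ by $\pi(x,c(\omega))$.
\end{df}

The tuple $c$ can code countably many events. So this definition also covers partial types that
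themselves depend measurably on $\omega$.

\begin{lemma}\label{l-pointwise}
Let $P$ be a nonempty set of tuples that is type-definable over $C$ and closed under gluing.
Then $P$ is pointwise.
\end{lemma}

\begin{proof}
For each formula $\varphi(x)$ over $C$, let $\sa E_\varphi=\sup_{b\in P}\ev{\varphi(b)}$. The
conditions $\ev{\varphi(x)}\sqsubseteq\sa E_\varphi$ define a pointwise set $P'\supseteq P$.

Let $a\in P'$, let $\varphi_1,\ldots,\varphi_r$ be mutually exclusive and exhaustive formulas
over $C$, and let $\varepsilon>0$. By gluing, the family $\{\ev{\varphi_i(b)}\mid b\in P\}$ is
closed under finite unions. So there is $b_i\in P$ with
$\mu(\sa E_{\varphi_i}\setminus\ev{\varphi_i(b_i)})<\varepsilon$. Let $b\in P$ equal $b_i$ on
$\ev{\varphi_i(a)}$ for each $i$. Then $a$ and $b$ satisfy the same $\varphi_i$ off an event of
measure less than $r\varepsilon$. Thus $\tp(a/C)$ is a limit of types of elements of $P$, and
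$a\in P$.
\end{proof}

\begin{lemma}\label{l-transfer}
\begin{enumerate}
\item Conjunctions and projections of pointwise sets are pointwise, and are computed fiber by
fiber.
\item If $P,P'$ are pointwise and $P\ne\emptyset$, then $P\subseteq P'$ if and only if almost
every fiber of $P$ is contained in the corresponding fiber of $P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By fullness and saturation, a countable partial type with parameters in $\cu N$ can be realized
throughout the event on which it is consistent. This gives (1). For (2), let $\pi,\pi'$ define
$P,P'$. If the inclusion of fibers fails with positive probability, then for some
$\varphi\in\pi'$ the type $\pi\cup\{\neg\varphi\}$ is consistent on a nonzero event. Realize it
there and glue with an element of $P$. The result lies in $P\setminus P'$. The converse is clear.
\end{proof}

\subsection{Families of Groups}

\begin{df}
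A hyperdefinable group $H=X'/E'$ in $\cu N$ is a \emph{pointwise group} if $X'$, $E'$ and the
preimage of the graph of multiplication are pointwise. A \emph{pointwise isomorphism} between
such groups is an isomorphism whose graph has pointwise preimage.
\end{df}

The assertion that these three sets define a group is a list of inclusions between nonempty sets
built from them by conjunction and projection. By Lemma \ref{l-transfer}, their fibers at almost
every $\omega$ define a hyperdefinable group $H_\omega$ in $\cu M$. Conversely, three pointwise
sets whose fibers almost surely define a group give a pointwise group. Thus $H$ is the group of
random elements of the family $(H_\omega)$. In the same way, a pointwise isomorphism $H\to H'$ is
the same thing as a measurable family of definable isomorphisms $H_\omega\to H'_\omega$.

\section{The Subgroup Attached to an Event}

\subsection{Locality}

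\begin{df}
For an event $\sa A$, let
$$D_{\sa A}=\{g^{-1}\sigma g\mid g\in G,\ \sigma\in\Gamma_{\sa A}\},$$
and let $G_{\sa A}$ be the subgroup generated by $D_{\sa A}$. Put $G^\circ=G_\top$.
\end{df}

The relation $g\in D_{\sa A}$ is type-definable over $C$ in $(g,\sa A)$. The subgroup $G_{\sa A}$
is normal in $G$, because
$$h^{-1}(g^{-1}\sigma g)h=(gh)^{-1}\sigma(gh)\cdot(h^{-1}\sigma h)^{-1}.$$
Also $\tau G_{\sa A}=G_{\tau\sa A}$ for $\tau\in\Gamma$.

\begin{thm}\label{t-local}
$\Gamma_{\neg\sa A}$ fixes every element of $G_{\sa A}$.
\end{thm}

\begin{proof}
Write $\oplus$ for $\oplus_{\sa A}$. For $g\in G$, $\alpha\in\Gamma_{\sa A}$ and
$\beta\in\Gamma_{\neg\sa A}$, put
$$r(g,\alpha,\beta)=(g^{-1}\alpha g)\cdot\beta(g^{-1}\alpha g)^{-1}.$$
We must show that this is always $1$. For $x,x',x''\in X$ with the same type over $C\sa A$, put
$$\rho(x,x',x'')=[x]^{-1}[x'\oplus x]\,[x'\oplus x'']^{-1}[x\oplus x''].$$
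The glued tuples have the same type as $x$, so they lie in $X$. The map $\rho$ is definable over
$C\sa A$. It uses $x'$ only on $\sa A$ and $x''$ only off $\sa A$, and
$r([x],\alpha,\beta)=\rho(x,\alpha x,\beta x)$.

Fix $a\in X$ and $\alpha,\beta$, and let $a'=\alpha\beta a$. Then
$r_0:=r([a],\alpha,\beta)=\rho(a,a',a')$. The set
$$Q=\{v^{-1}\gamma(r_0)v\mid v\in G,\ \gamma\in\Gamma\}$$
is type-definable over $C$. It is enough to show that $1\in Q$.
\medskip

\textbf{Claim.} For every $n$ there are $x,x'_i,x''_i\in X$ $(1\le i\le n)$, all with the same
type over $C\sa A$, such that
\begin{equation}\label{e-triangle}
\rho(x,x'_i,x''_j)=1\ \text{ for } j<i,\qquad\rho(x,x'_i,x''_i)\in Q.
\end{equation}

\emph{Proof of Claim.} By Lemma \ref{l-average} and homogeneity, we can successively choose
$(b_i,b'_i)\equiv_{C\sa A}(a,a')$ and $\sigma_i\in\Gamma$ so that $\sigma_i$ fixes
$\sa A,b_1,\ldots,b_{i-1}$ and sends $b_i$ to $b'_i$. We use this sequence in its given order on
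$\sa A$, and in reverse order off $\sa A$. That is, we put
$$a_i=b_i\oplus b_{n+1-i},\quad a'_i=b'_i\oplus b'_{n+1-i},\quad
\alpha_i=(\sigma_i)_{\sa A},\quad\beta_i=(\sigma_{n+1-i})_{\neg\sa A}.$$
Then $\alpha_i$ fixes $a_k$ for $k<i$, and $\beta_i$ fixes $a_k$ for $k>i$. Let $g_i=[a_i]$.
Since $(a_i,a'_i)\equiv_{C\sa A}(a,a')$, we have
$r(g_i,\alpha_i,\beta_i)=\rho(a_i,a'_i,a'_i)\in\Gamma r_0$.

Let $h=g_1\cdots g_n$, $w=g_i\cdots g_n$ and $v=g_{i+1}\cdots g_n$. Then
$$h^{-1}\alpha_ih=w^{-1}\alpha_iw=v^{-1}(g_i^{-1}\alpha_ig_i)\,\alpha_iv.$$
If $j<i$, then $\beta_j$ fixes $w$ and commutes with $\alpha_i$, so $r(h,\alpha_i,\beta_j)=1$.
Since $\beta_i$ fixes $v$ and $\alpha_iv$, we also get
$r(h,\alpha_i,\beta_i)=v^{-1}r(g_i,\alpha_i,\beta_i)v\in Q$. Now take $x$ with $[x]=h$, and let
$x'_i=\alpha_ix$ and $x''_i=\beta_ix$. This proves the Claim.
\medskip

By saturation, (\ref{e-triangle}) can be arranged with indices ranging over $(2^{\aleph_0})^+$.
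There are then $j<i$ and $\sigma\in\Aut(\cu N/C\sa Ax)$ with $\sigma x''_j=x''_i$. The
automorphism $\sigma_{\neg\sa A}$ fixes $x$, does not change $x'_i$ on $\sa A$, and sends $x''_j$
to a tuple that equals $x''_i$ off $\sa A$. Hence it sends $\rho(x,x'_i,x''_j)=1$ to
$\rho(x,x'_i,x''_i)\in Q$. Therefore $1\in Q$.
\end{proof}

\subsection{First Consequences}

\begin{cor}\label{c-local}
\begin{enumerate}
\item If $\sa A$ and $\sa B$ are disjoint, then $G_{\sa A}$ and $G_{\sa B}$ commute elementwise.
\item A normal subgroup of $G$ consisting of constants centralizes $G^\circ$.
\item If $\sigma\in\Gamma$ fixes each part of a finite partition $(\sa A_i)$, then
$g^{-1}\sigma g=\prod_i g^{-1}\sigma_{\sa A_i}g$.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose $\sigma$ fixes every element of a normal subgroup $J$. For $k\in J$ and $g\in G$ we get
$gkg^{-1}=\sigma(g)k\,\sigma(g)^{-1}$, so $k$ commutes with $g^{-1}\sigma g$. This proves (2),
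and by Theorem \ref{t-local} it proves (1). For (3), let $\alpha\in\Gamma_{\sa A}$ and
$\beta\in\Gamma_{\neg\sa A}$. Then
$$g^{-1}\beta\alpha g=(g^{-1}\beta g)\,\beta(g^{-1}\alpha g)=(g^{-1}\beta g)(g^{-1}\alpha g),$$
and we conclude by induction.
\end{proof}

\section{The Connected Component}

\subsection{The Central Subgroup $Z$}

Call an event $\sa A$ a \emph{third} if $\mu[\sa A\mid C]=1/3$. The group $\Gamma$ is transitive
on thirds. So the following group does not depend on the choice of the third $\sa A$:
$$Z=\{g\in G_{\sa A}\mid g\text{ is constant}\}.$$

\begin{lemma}\label{l-Z}
\begin{enumerate}
\item If $\sa A,\sa B$ are disjoint thirds, then $G_{\sa A}\cap G_{\sa B}=Z$.
\item $Z$ is small, normal in $G$, and central in $G^\circ$.
\item If $\sa B,\sa B'$ are disjoint subevents of a third, then $G_{\sa B}Z\cap G_{\sa B'}Z=Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Theorem \ref{t-local}, it suffices to show that the group $\Lambda$ generated by
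$\Gamma_{\neg\sa A}$ and $\Gamma_{\neg\sa B}$ is all of $\Gamma$. It contains the stabilizer
$\Gamma_{\sa A}\Gamma_{\neg\sa A}$ of $\sa A$. So we need only move an arbitrary third $\sa A'$
to $\sa A$ by an element of $\Lambda$. Let $\sa R=\neg(\sa A\sqcup\sa B)$. First use
$\Gamma_{\neg\sa B}$ to move $\sa A'\setminus\sa B$ into $\sa R$. The image of $\sa A'$ is then
disjoint from $\sa A$, so $\Gamma_{\neg\sa A}$ can move it to $\sa R$. Finally,
$\Gamma_{\neg\sa B}$ can move $\sa R$ to $\sa A$.

(2) There are at most $2^{\aleph_0}$ constants. Normality follows from (1), and centrality from
Corollary \ref{c-local} (2).

(3) Enlarge $\sa B$ and $\sa B'$ to disjoint thirds, using the complement of the given third,
and apply (1).
\end{proof}

\subsection{Cutting along an Event}

Corollary \ref{c-local} (3) cuts an element $k^{-1}\sigma k$ along any event fixed by $\sigma$.
We now show that, modulo $Z$, there is no restriction on the event. The argument uses the almost
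invariance of long intervals of integers under the shift, in the spirit of the use of
amenability in [BMu] and [CO].

\begin{lemma}\label{l-powers}
Let $g\in G_{\sa A}$ and $\tau\in\Gamma$, and suppose that $\sa A'=\tau\sa A$ is disjoint from
$\sa A$. For every small $B$ there are $k\in G$ and $\sigma\in\Gamma_{\sa A\sqcup\sa A'}$ such
that $\sigma$ fixes $B$ pointwise and
$$g\,\tau(g)^{-1}=k^{-1}\sigma k.$$
\end{lemma}

\begin{proof}
Let $h=g\,\tau(g)^{-1}$. Write $g=\prod_i[a_i]^{-1}[b_i]$ with $b_i\in\Gamma_{\sa A}a_i$. Let $d$
list $\sa A$ and all the $a_i,b_i$. We may assume that $B$ contains $C$, $d$ and $\tau d$. Take a
partition $\sa F_0,\ldots,\sa F_{N-1}$ into parts of equal measure that is free over $B$.

By freeness, some element of $\Gamma_{\sa A}$ sends $a_i$ to $b_i$ and fixes every $\sa F_n$.
So by Corollary \ref{c-local}, $g=\prod_{n<N}g_n$, where
$$g_n=\prod_i[a_i]^{-1}[b_i\oplus_{\sa F_n}a_i]\in G_{\sa A\sqcap\sa F_n}.$$
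Again by freeness, we can modify $\tau$ so that it fixes every $\sa F_n$, without changing
$\tau d$ or $h$. The $2N$ elements $g_n,\tau g_n$ commute with each other. Put
$h_n=g_n\tau(g_n)^{-1}$, so that $h=\prod_nh_n$.

Take $\gamma\in\Aut(\cu N/B)$ with $\gamma\sa F_n=\sa F_{n-1}$, indices being read modulo $N$.
Then $\gamma h_n=h_{n-1}$. For $k=\prod_{n<N}h_n^{\,n}$ and $w=g_{N-1}^{\,N}$ we obtain
$$kh=\gamma(k)\,h_{N-1}^{\,N}=\gamma(k)\,w\,\tau(w)^{-1}.$$
By Theorem \ref{t-local}, $\gamma k=\gamma_{\sa A\sqcup\sa A'}k$ and
$\tau w=\tau_{\sa F_{N-1}}w$. Hence for every $N$ there are $u,u',v,v'\in X$ such that
\begin{itemize}
\item $[u]\,h=[u'][v][v']^{-1}$;
\item $u\equiv_Bu'$, and $u=u'$ off $\sa A\sqcup\sa A'$;
\item $v=v'$ off an event of measure at most $1/N$.
\end{itemize}
By saturation, these conditions can be met with $v=v'$. Then $h=[u]^{-1}[u']$ has the required
form.
\end{proof}

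\begin{prop}\label{p-cut}
\begin{enumerate}
\item Let $\sa A$ be a third, partitioned into events $\sa B_1,\ldots,\sa B_r$. Then
$G_{\sa A}=D_{\sa B_1}\cdots D_{\sa B_r}Z$.
\item If $\sa A_1,\sa A_2,\sa A_3$ are disjoint thirds, then
$G^\circ=G_{\sa A_1}G_{\sa A_2}G_{\sa A_3}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $g\in G_{\sa A}$, and choose $\tau$ with $\tau\sa A$ disjoint from $\sa A$. Apply
Lemma \ref{l-powers} with all the $\sa B_i$ in $B$. By Corollary \ref{c-local} (3),
$g\,\tau(g)^{-1}=d_1\cdots d_rd'$ with $d_i\in D_{\sa B_i}$ and $d'\in D_{\tau\sa A}$. Then
$$(d_1\cdots d_r)^{-1}g=d'\,\tau g\in G_{\sa A}\cap G_{\tau\sa A}=Z.$$

(2) By (1), and since $Z\le G_{\sa A_1}$, the right side contains $G_{\sa A}$ for every third
$\sa A$. Now let $a\equiv_Cb$ in $X$. Take a partition into thirds $\sa F_1,\sa F_2,\sa F_3$ that
is free over $ab$. Some element of $\Gamma$ fixes its parts and sends $a$ to $b$. Hence
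$[a]^{-1}[b]\in G_{\sa F_1}G_{\sa F_2}G_{\sa F_3}$.
\end{proof}

\begin{thm}\label{t-component}
$G^\circ$ has small index in $G$. It is contained in every subgroup of small index that is
invariant under $\Aut(\cu N/B)$ for some small $B$. In particular, $G^\circ$ does not depend
on $C$.
\end{thm}

\begin{proof}
Each coset of $G^\circ$ is a union of $\Gamma$-orbits, so the index is small. For small
$B\supseteq C$, let $G^B$ be the normal subgroup generated by all $g^{-1}\sigma g$ with
$\sigma\in\Aut(\cu N/B)$. By Corollary \ref{c-small} (2), it suffices to show that
$J=\bigcap_BG^B$ equals $G^\circ$. Note that $J$ is normal and $\Gamma$-invariant.

Let $\sa A$ be a third, $g\in G_{\sa A}$ and $\gamma\in\Gamma$. Choose $\tau\in\Gamma$ with
$\tau\sa A$ disjoint from $\sa A\sqcup\gamma\sa A$. By Lemma \ref{l-powers}, both $g$ and
$\gamma g$ are congruent to $\tau g$ modulo $J$. By Proposition \ref{p-cut} (2), it follows that
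$\Gamma$ acts trivially on $G^\circ/J$. So each coset of $J$ in $G^\circ$ is a union of orbits,
and $J$ has small index in $G$. Corollary \ref{c-small} (2) now gives $G^\circ\le J$.
\end{proof}

\section{Split Groups}

\subsection{The Split Group Attached to $G$}

\begin{df}
A \emph{split group} over $C$ is a hyperdefinable group $Y$ over $C$, together with a subgroup
$Y(\sa B)$ for each event $\sa B$, such that:
\begin{itemize}
\item[(i)] $Y(\top)=Y$, and $Y(\sa B\sqcup\sa B')$ is the internal direct product of $Y(\sa B)$
and $Y(\sa B')$ whenever $\sa B,\sa B'$ are disjoint;
\item[(ii)] the relation $y\in Y(\sa B)$ is type-definable over $C$;
\item[(iii)] $\Gamma_{\neg\sa B}$ fixes every element of $Y(\sa B)$.
\end{itemize}
\end{df}

A split group remains split when $C$ is enlarged. A pointwise group is split, with $Y(\sa B)$
the group of elements that are trivial off $\sa B$.

In a split group we say that $y=y'$ \emph{on} $\sa B$ if they have the same component in the
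factor $Y(\sa B)$ of $Y=Y(\sa B)\times Y(\neg\sa B)$. By (i) and (ii), gluing along finite
partitions is then a definable operation on $Y$, and it commutes with multiplication. By (iii),
\begin{equation}\label{e-sigma}
\sigma_{\sa B}\,y=\sigma y\oplus_{\sa B}y\qquad
\text{whenever $\sigma\in\Gamma$ fixes $\sa B$.}
\end{equation}
Gluing in $Y$ need not agree with gluing of representatives. It does so in the following case.

\begin{lemma}\label{l-freeglue}
Let $a_1,\ldots,a_r$ represent elements of a split group over $C$, and suppose they all have the
same type over $C$. Glue them along a partition $(\sa F_i)$ that is free over $a_1\ldots a_r$.
The resulting tuple $a$ has that same type, and $[a]=[a_i]$ on $\sa F_i$ for each $i$.
\end{lemma}

\begin{proof}
Choose $\sigma_i\in\Gamma$ that fixes all parts of the partition and sends $a_1$ to $a_i$. Then
$a$ is the image of $a_1$ under $\prod_i(\sigma_i)_{\sa F_i}$. Apply (\ref{e-sigma}).
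\end{proof}

\begin{prop}\label{p-Y}
Let $\sa A_1,\sa A_2,\sa A_3$ be disjoint thirds, and let $C'=C\sa A_1\sa A_2\sa A_3$. Then
$$Y=\prod_{j=1}^3G_{\sa A_j}/Z,\qquad Y(\sa B)=\prod_{j=1}^3G_{\sa A_j\sqcap\sa B}Z/Z$$
is a split group over $C'$. Multiplying the three coordinates gives a surjective homomorphism
$Y\to G^\circ/Z$ with small kernel. It is induced by a type-definable subset of
$Y\times G^\circ$.
\end{prop}

\begin{proof}
By Proposition \ref{p-cut} (1), each element of $G_{\sa A_j}/Z$ has a representative in the
type-definable set $D_{\sa A_j}$. Fix $i\ne j$. By Lemma \ref{l-Z} (1), an element
$g\in G_{\sa A_j}$ lies in $Z$ if and only if $(g,\sa A_j)\equiv_C(g,\sa A_i)$. This is a
type-definable condition on $g$. Applying it to $g^{-1}g'$ and to $gg'g''^{-1}$, we see that
equality and multiplication modulo $Z$ are type-definable on $D_{\sa A_j}$. So $Y$ is a
hyperdefinable group over $C'$, presented as a quotient of $\prod_jD_{\sa A_j}$.

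Let $\sa B,\sa B',\sa B''$ partition $\sa A_j$, and let $g\in G_{\sa B\sqcup\sa B'}$. By
Proposition \ref{p-cut} (1), $g\in dd'd''Z$ with $d\in D_{\sa B}$, $d'\in D_{\sa B'}$ and
$d''\in D_{\sa B''}$. By Lemma \ref{l-Z} (3), $d''\in Z$. Thus
$$G_{\sa B\sqcup\sa B'}Z=D_{\sa B}D_{\sa B'}Z.$$
Together with Corollary \ref{c-local} (1) and Lemma \ref{l-Z} (3), this gives (i). Taking
$\sa B'=\bot$ gives $G_{\sa B}Z=D_{\sa B}Z$, and hence (ii). Theorem \ref{t-local} gives (iii).

The product map is a homomorphism by Corollary \ref{c-local} (1), and is onto by
Proposition \ref{p-cut} (2). It is induced by the set of pairs $((d_jZ)_j,\,d_1d_2d_3)$ with
$d_j\in D_{\sa A_j}$. If $g_j\in G_{\sa A_j}$ and $g_1g_2g_3\in Z$, then each $g_j$ lies in
$G_{\sa A_j}\cap G_{\neg\sa A_j}$, and so is fixed by $\Aut(\cu N/C')$. Hence the kernel is small.
\end{proof}

\emph{For the rest of this section, $Y$ is an arbitrary split group over $C$.}

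\subsection{Two-Sided Translates}

The next proposition takes the place of a generic type.

\begin{prop}\label{p-translate}
For every small $S\subseteq Y$ there are $u,v\in Y$ such that $uSv$ is contained in a single
$\Gamma$-orbit.
\end{prop}

\begin{proof}
Let $y_1,\ldots,y_m\in S$ and $\varepsilon>0$. By saturation it suffices to find $u,v\in Y$, and
$z_1,\ldots,z_m$ in one orbit, such that $uy_iv=z_i$ off an event of measure at most
$\varepsilon$, for each $i$.

Let $\xi$ be a uniformly random word of length $N$ in the letters $1,\ldots,m$, and let $s$ be an
independent uniformly random position. Let $\xi^i$ be obtained from $\xi$ by writing $i$ in
position $s$. The density of the law of $\xi^i$ with respect to the uniform law is $mN_i/N$,
where $N_i$ counts the occurrences of $i$. Under the uniform law this density has mean $1$ and
variance $(m-1)/N$. So for large $N$, the law of $\xi^i$ is within $\varepsilon$ of uniform in
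total variation. On a larger finite probability space we can therefore find uniformly
distributed words $\eta^i$ such that $\eta^i\ne\xi^i$ has probability at most $\varepsilon$.

Identify this finite space with a partition that is free over representatives of
$y_1,\ldots,y_m$. For a random word $\zeta$ on it, let $y_\zeta\in Y$ be equal to
$y_{w_1}\cdots y_{w_l}$ on the event $\zeta=w_1\ldots w_l$. Let $u$ and $v$ be the elements that
correspond in this way to the parts of $\xi$ before and after position $s$. Then
$uy_iv=y_{\xi^i}$, and this equals $z_i:=y_{\eta^i}$ off the event $\eta^i\ne\xi^i$. The
partitions determined by $\eta^1,\ldots,\eta^m$ are free and have the same measures. They are
therefore conjugate over $Cy_1\ldots y_m$, and so are $z_1,\ldots,z_m$.
\end{proof}

\begin{cor}\label{c-three}
\begin{enumerate}
\item There are $\Gamma$-orbits $P_1,P_2,P_3$ of tuples such that every element of $Y$ has the
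form $[a_1][a_2][a_3]$ with $a_i\in P_i$.
\item Every $\Gamma$-equivariant homomorphism from $Y$ to a group hyperdefinable over $C$ is
definable.
\item $Y(\sa B)$ is generated by the elements $k^{-1}\sigma k$ with $k\in Y$ and
$\sigma\in\Gamma_{\sa B}$. In particular, $Y^\circ=Y$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Apply the proposition to a small set $S$ that meets every orbit. Take the orbits of
representatives of $u^{-1}$, of one element of $uSv$, and of $v^{-1}$.

(2) The graph of the restriction to an orbit is itself an orbit, so it is type-definable. By (1),
the whole graph is the product of three such sets.

(3) By (\ref{e-sigma}), these elements lie in $Y(\sa B)$. They generate a normal subgroup of $Y$.
Given $y\in Y(\sa B)$, apply the proposition over $C\sa B$ to $\{1,y\}$. We get
$uyv=\sigma(uv)$ for some $\sigma\in\Gamma$ that fixes $\sa B$. For $k=uv$ we have
$k^{-1}\sigma k=v^{-1}yv\in Y(\sa B)$. So $v^{-1}yv=k^{-1}\sigma_{\sa B}k$ by (\ref{e-sigma}).
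\end{proof}

In particular, every pointwise group is connected, without the hypotheses of [BMu].

\subsection{Affine Predicates}

Let $\cu S=\cu K^{\BN}\times Y$, with gluing defined coordinatewise. A \emph{predicate} on a
hyperdefinable set is a real-valued function that depends continuously on the type over $C$ of a
representative. A predicate $\Phi$ on $\cu S$ is \emph{affine} if
$$\Phi(s\oplus_{\sa F}s')=\mu(\sa F)\Phi(s)+(1-\mu(\sa F))\Phi(s')$$
whenever $\sa F$ is free over some representatives of $s$ and $s'$. In checking this, we may move
$\sa F$ by an automorphism and assume that it is free over any given small set.

The existence of enough affine predicates is not automatic, since a compact convex set need not
be locally convex [Ro]. We will get them from Corollary \ref{c-three} (1), by an argument of the
kind used in the embedding theory of compact convex sets; compare [La]. We need the following
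standard facts, for which see [Al] and [Co].

\begin{result}\label{f-convex}
Let $\Pi$ be a compact convex subset of $\BR^I$, with $I$ countable. Let $A(\Pi)$ be the Banach
space of continuous affine functions on $\Pi$. Regard $\Pi$ as a weak$^*$ compact subset of
$A(\Pi)^*$.
\begin{enumerate}
\item The constants and the coordinate functions span a dense subspace of $A(\Pi)$.
\item The closed unit ball of $A(\Pi)^*$ is the convex hull of $\Pi\cup-\Pi$.
\item (Krein--\v Smulian) A subspace of $A(\Pi)^*$ is weak$^*$ closed if its intersection with the
closed unit ball is weak$^*$ closed.
\end{enumerate}
\end{result}

Let $P=P_1\times P_2\times P_3$ be as in Corollary \ref{c-three} (1), and define the surjection
$f\colon P\to Y$ by $f(a_1,a_2,a_3)=[a_1][a_2][a_3]$. By Lemma \ref{l-freeglue}, if $a,a'\in P$
and $\sa F$ is free over $aa'$, then
\begin{equation}\label{e-f}
a\oplus_{\sa F}a'\in P\quad\text{and}\quad f(a\oplus_{\sa F}a')=f(a)\oplus_{\sa F}f(a').
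\end{equation}

\begin{prop}\label{p-affine}
There are countably many affine predicates that together separate the $\Gamma$-orbits on $\cu S$.
\end{prop}

\begin{proof}
Let $\Pi$ be the set of types $\tp(b,a/C)$ with $b\in\cu K^{\BN}$ and $a\in P$. We use the
numbers $\mu\ev{\varphi(b,a)}$ as coordinates. Then $\Pi$ is compact. It is convex, because
gluing along a free event realizes a convex combination.

Write $\tp(b,a/C)\sim\tp(b',a'/C)$ if $(b,f(a))\equiv_C(b',f(a'))$. This is a closed equivalence
relation on $\Pi$. Two equivalent types have realizations $(b,a)$ and $(b,a')$ with $f(a)=f(a')$.
Gluing two such pairs of realizations and using (\ref{e-f}), we see that $\sim$ respects convex
combinations. Extend it to positive multiples of types by declaring $r\lambda\sim r\lambda'$ when
$\lambda\sim\lambda'$. It then respects addition.

The set $\Delta=\{\lambda-\lambda'\mid\lambda,\lambda'\in\Pi,\ \lambda\sim\lambda'\}$ is convex,
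symmetric and weak$^*$ compact in $A(\Pi)^*$. So $V=\bigcup_{r>0}r\Delta$ is a subspace. We claim
that for $\lambda,\lambda'\in\Pi$,
\begin{equation}\label{e-cancel}
\lambda-\lambda'\in V\ \Rightarrow\ \lambda\sim\lambda'.
\end{equation}
Indeed, let $\lambda-\lambda'=r(\kappa-\kappa')$ with $\kappa\sim\kappa'$ in $\Pi$. Then
$\lambda+r\kappa'=\lambda'+r\kappa\sim\lambda'+r\kappa'$. Replacing one summand at a time, we get
$n\lambda+r\kappa'\sim n\lambda'+r\kappa'$ for all $n$. Divide by $n+r$ and let $n\to\infty$ to
obtain $\lambda\sim\lambda'$.

Let $\ell\in V$ have norm at most $2$. By Result \ref{f-convex} (2),
$\ell=2t\lambda-2(1-t)\lambda'$ with $\lambda,\lambda'\in\Pi$. Since $\ell$ vanishes on constants,
$t=1/2$. By (\ref{e-cancel}), $\ell\in\Delta$. Thus $V$ meets the ball of radius $2$ exactly in
$\Delta$, and $V$ is weak$^*$ closed.

By the Hahn--Banach theorem and (\ref{e-cancel}), the functions in $A(\Pi)$ annihilated by $V$
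separate the $\sim$-classes. Since $A(\Pi)$ is separable, countably many of them suffice. Each
such function $\Psi$ is constant on classes, so $\Phi(b,f(a))=\Psi(\tp(b,a/C))$ defines a
function on $\cu S$. Preimages of closed sets under $\Phi$ are type-definable over $C$, so $\Phi$
is a predicate. It is affine by (\ref{e-f}).
\end{proof}

Fix the constant element $o=(b_0,1)$ of $\cu S$, where $b_0$ is a sequence from $C\cap\cu K$.
A \emph{step function} is a finite real linear combination $\psi$ of characteristic functions of
first order formulas over $C$. For a tuple $a$, $\psi(a)$ is then a random variable on $\Omega$.

\begin{lemma}\label{l-density}
Let $\Phi$ be an affine predicate. There is a map $\phi\colon\cu S\to L^1(\Omega)$ such that:
\begin{enumerate}
\item $\int_{\sa B}\phi(s)=\Phi(s\oplus_{\sa B}o)-\Phi(o)$ for all $s$ and $\sa B$;
\item if $s=s'$ on $\sa B$, then $\phi(s)=\phi(s')$ on $\sa B$;
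\item for each $\varepsilon>0$ there is a step function $\psi$ such that
$\|\phi(b,f(a))-\psi(b,a)\|_1\le\varepsilon$ for all $b\in\cu K^{\BN}$ and $a\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s_{\sa B}=s\oplus_{\sa B}o$ and $\nu(s,\sa B)=\Phi(s_{\sa B})-\Phi(o)$. Then $\nu$ is a
predicate in $(s,\sa B)$. Let $\sa B,\sa B'$ be disjoint. Take $\sa F$ of measure $1/2$, free over
$\sa B$, $\sa B'$ and representatives of all the elements involved. Then
$\sa F'=\sa F\mathbin{\triangle}\sa B'$ has the same properties, and
$$s_{\sa B\sqcup\sa B'}\oplus_{\sa F}o=s_{\sa B}\oplus_{\sa F'}s_{\sa B'}.$$
Applying $\Phi$ shows that $\nu(s,\cdot)$ is finitely additive. It is also bounded and continuous
in the metric of $\cu E$. The Radon--Nikodym theorem gives $\phi(s)$ satisfying (1), and (2)
follows from (1).

For (3), let $\Pi'$ be the compact convex set of types $\tp(b,a,\sa B/C)$ with $a\in P$. Its
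coordinates are the numbers $\mu\ev{\varphi(b,a)}$ and $\mu(\sa B\sqcap\ev{\varphi(b,a)})$. By
(\ref{e-f}) and the affinity of $\Phi$, the function $\nu((b,f(a)),\sa B)$ belongs to $A(\Pi')$.
By Result \ref{f-convex} (1), there are step functions $\psi,\psi_0$ such that always
$$\Big|\int_{\sa B}\phi(b,f(a))-\int_{\sa B}\psi(b,a)-\int_\Omega\psi_0(b,a)\Big|
\le\varepsilon/4.$$
Taking $\sa B=\bot$ bounds the last integral by $\varepsilon/4$ in absolute value. So
$|\int_{\sa B}(\phi(b,f(a))-\psi(b,a))|\le\varepsilon/2$ for all $\sa B$, which gives (3).
\end{proof}

\subsection{Split Groups are Pointwise}

\begin{thm}\label{t-split}
There are a pointwise group $H$ and a definable isomorphism $H\to Y$ that commutes with gluing.
\end{thm}

\begin{proof}
List the predicates of Proposition \ref{p-affine} as $\Phi_1,\Phi_2,\ldots$, so that each occurs
infinitely often. Take $\phi_n$ and $\psi_n$ from Lemma \ref{l-density}, with
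$\varepsilon=4^{-n}$. Let $a$ range over \emph{all} tuples with the same index set as the tuples
in $P$. For $y\in Y$ define the event
$$\sa Q_n(a,y)=\inf_{b\in\cu K^{\BN}}\ev{\,|\phi_n(b,y)-\psi_n(b,a)|\le2^{-n}\,}.$$
These events have three properties.
\begin{itemize}
\item[(a)] If $(a,y)=(a',y')$ on $\sa B$, then $\sa Q_n(a,y)$ and $\sa Q_n(a',y')$ agree on
$\sa B$.
\item[(b)] The relation $\sa B\sqsubseteq\sa Q_n(a,y)$ is type-definable over $C$.
\item[(c)] If $a\in P$, then $\mu(\sa Q_n(a,f(a)))\ge1-2^{-n}$.
\end{itemize}
Property (a) follows from Lemma \ref{l-density} (2). The relation in (b) says that for all $b$
and all events $\sa D$,
$$\Big|\int_{\sa B\sqcap\sa D}\big(\phi_n(b,y)-\psi_n(b,a)\big)\Big|
\le2^{-n}\mu(\sa B\sqcap\sa D).$$
Both sides are predicates and the quantifiers range over entire sorts, so (b) holds. For (c),
consider the events $\ev{\,|\phi_n(b,f(a))-\psi_n(b,a)|>2^{-n}\,}$ as $b$ varies. Each has measure
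at most $2^{-n}$ by Markov's inequality. Gluing the tuples $b$ shows that this family is closed
under finite unions. So its supremum also has measure at most $2^{-n}$.

For $k\ge1$ let
$$\sa R_k(y)=\sup_a\inf_{n\ge k}\sa Q_n(a,y),\qquad\sa C_k=\inf_{y\in Y}\sa R_k(y).$$
By (a), the family whose supremum is $\sa R_k(y)$ is closed under finite unions. By (b) and
saturation, the supremum is attained. By (c) and the surjectivity of $f$,
$\mu(\sa R_k(y))\ge1-2^{1-k}$. By (a) again, if $y''=y'\oplus_{\sa R_k(y)}y$, then
$\sa R_k(y'')=\sa R_k(y)\sqcap\sa R_k(y')$. Hence $\mu(\sa C_k)\ge1-2^{1-k}$ as well, and the
events $\sa C_k$ increase to $\top$.

Now put
$$W=\{(a,y)\mid\sa C_n\sqsubseteq\sa Q_n(a,y)\text{ for all }n\}.$$
This set is type-definable over $C$ and the $\sa C_n$, and it is closed under gluing. We show
that it is the graph of a function onto $Y$.

\emph{Onto.} Given $y$, let $a_k$ attain the supremum $\sa R_k(y)$. Let $a$ equal $a_k$ on
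$\sa C_k\setminus\sa C_{k-1}$ for each $k$, where $\sa C_0=\bot$. For $k\le n$ we have
$\sa C_k\setminus\sa C_{k-1}\sqsubseteq\sa Q_n(a,y)$, so $(a,y)\in W$.

\emph{Function.} Let $(a,y),(a,y')\in W$. For all $b$ and all $n\ge k$ we have
$|\phi_n(b,y)-\phi_n(b,y')|\le2^{1-n}$ on $\sa C_k$. Since every predicate is listed infinitely
often, $\phi_n(b,y)=\phi_n(b,y')$ for all $n$ and $b$. Integrating gives
$\Phi_n(b,y)=\Phi_n(b,y')$, and so $(b,y)\equiv_C(b,y')$. Taking $b$ to list a representative of
$y$, we get $y=y'$.

Thus $W$ presents $Y$ as a quotient $H$ of the domain of $W$. The domain, the induced equivalence
relation and the preimage of the graph of multiplication are nonempty, type-definable over a
countable set, and closed under gluing. By Lemma \ref{l-pointwise}, $H$ is a pointwise group.
\end{proof}

\section{The Classification}

\subsection{Main Theorem}

\begin{df}
Hyperdefinable groups $G_1,G_2$ in $\cu N$ are \emph{isogenous} if there are small normal
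subgroups $Z_i$ of $G_i^\circ$ and an isomorphism $G_1^\circ/Z_1\to G_2^\circ/Z_2$, all invariant
under $\Aut(\cu N/C)$ for some countable $C$.
\end{df}

This is an equivalence relation, since a product of two small normal subgroups is small.

\begin{thm}\label{t-main}
Let $T$ be any countable complete theory whose models have at least two elements.
\begin{enumerate}
\item Let $G$ be a hyperdefinable group in $T^R$. There are a small central subgroup $Z$ of
$G^\circ$, a pointwise group $H$, and a surjective homomorphism $H\to G^\circ/Z$ with small
central kernel. The homomorphism is induced by a type-definable subset of $H\times G^\circ$, and
$G$ is isogenous to $H$.
\item Two pointwise groups are isogenous if and only if there is a pointwise isomorphism between
them.
\end{enumerate}
\end{thm}

Thus isogeny classes of hyperdefinable groups in $T^R$ correspond bijectively to measurable
families of hyperdefinable groups of $T$, taken up to measurable families of definable
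isomorphisms. We call the groups $H_\omega$ the \emph{fibers of $G$}.

\begin{proof}
(1) Apply Theorem \ref{t-split} to the split group $Y$ of Proposition \ref{p-Y}. All the data are
invariant over a countable set. The kernel of $Y\to G^\circ/Z$ is small, normal and invariant over
$C'$. By Corollaries \ref{c-small} (1) and \ref{c-local} (2), applied to $Y$ over $C'$, it
centralizes $Y^\circ$. By Corollary \ref{c-three} (3), $Y^\circ=Y$.

(2) One direction is clear. For the other, recall that pointwise groups $H_i$ satisfy
$H_i^\circ=H_i$. Let $\iota\colon H_1/Z_1\to H_2/Z_2$ witness an isogeny, with everything defined
or invariant over $C$. Take disjoint thirds $\sa A_1,\sa A_2,\sa A_3$.

The elements of $Z_i$ are constants, by Corollary \ref{c-small} (1). A constant in $H_i(\sa A_j)$
lies in $H_i(\sa A)$ for every third $\sa A$, and so is trivial. Hence $H_i(\sa A_j)$ embeds in
$H_i/Z_i$. By Corollary \ref{c-three} (3), the image of $H_i(\sa B)$ is generated by the elements
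$x^{-1}\sigma x$ with $x\in H_i/Z_i$ and $\sigma\in\Gamma_{\sa B}$. So $\iota$ matches these
images, for every $\sa B$. It therefore lifts uniquely to isomorphisms
$H_1(\sa A_j)\to H_2(\sa A_j)$.

The product of these three lifts is an isomorphism $H_1\to H_2$ that maps each $H_1(\sa B)$ onto
$H_2(\sa B)$, and it is invariant over $C\sa A_1\sa A_2\sa A_3$. It is definable by
Corollary \ref{c-three} (2). Its graph is closed under gluing, so it is pointwise by
Lemma \ref{l-pointwise}.
\end{proof}

The corresponding question for fields has a shorter answer.

\begin{cor}
Every hyperdefinable ring in $T^R$ that is not small has zero divisors. Every hyperdefinable
field in $T^R$ is finite.
\end{cor}

\begin{proof}
Let $F$ be a hyperdefinable ring that is not small. Its additive group has $F^\circ\ne0$. By
Proposition \ref{p-cut} (2), $F_{\sa A}\ne0$ for every third $\sa A$. Take disjoint thirds
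$\sa A,\sa B$, and nonzero elements $a\in F_{\sa A}$ and $b\in F_{\sa B}$. Let $G$ be $F^3$ with
the Heisenberg multiplication $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy')$. Then
$(a,0,0)\in G_{\sa A}$ and $(0,b,0)\in G_{\sa B}$. These commute, so $ab=0$. Finally, a small
hyperdefinable field is a compact Hausdorff field, and hence is finite.
\end{proof}

\subsection{Stable Theories}

\begin{result}\label{f-stable}
If $T$ is stable, then so is $T^R$ ([BK, Section 5]). In a stable continuous theory, let a group
be type-definable over $C$ and have no proper type-definable subgroup of small index. Then it has
a global type that is definable over $C$ and invariant under left translation
([Be1, Theorem 6.14]).
\end{result}

This applies to split groups. They are connected by Corollary \ref{c-three} (3). They are
type-definable in an imaginary sort over $C$, because $y$ is determined by the canonical
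parameters of the predicates $\Phi(\cdot,y)$ from Proposition \ref{p-affine}.

\begin{thm}\label{t-stable}
Suppose $T$ is stable. Then $G^\circ$ is type-definable, $G/G^\circ$ is compact, and $G^\circ$ is
definably isomorphic to the quotient of a pointwise group by a compact central subgroup.
\end{thm}

\begin{proof}
Use the notation of Proposition \ref{p-Y}. Let $\Gamma'=\Aut(\cu N/C')$ and
$\widetilde Y=\prod_jG_{\sa A_j}$. Any two lifts to $\widetilde Y$ of an element of $Y$ differ by
a central constant. We will construct an equivariant homomorphic section of
$\widetilde Y\to Y$.
\medskip

\textbf{Claim.} If $\sigma\in\Gamma'$ fixes $y\in Y$, then it fixes every lift of $y$.

\emph{Proof of Claim.} A tuple $a$ that represents $y$ also represents a lift
$\tilde y\in\prod_jD_{\sa A_j}$. Run the proof of Lemma \ref{l-average} with $B=C'$, $d=a$ and
this $\sigma$. By Lemma \ref{l-freeglue}, each $d_N$ represents $y$. So we can require that $d'$
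represents $y$, in addition to $a\equiv_{C'd'}\sigma a$. An automorphism witnessing the latter
fixes one lift of $y$, and hence all of them. It also sends $\tilde y$ to $\sigma\tilde y$.
So $\sigma\tilde y=\tilde y$, which proves the Claim.
\medskip

Let $q$ be the type of $Y$ given by Result \ref{f-stable}. For $y\in Y$, let $k$ realize $q$ over
$C'y$. Then so does $yk$, and hence $yk=\sigma k$ for some $\sigma\in\Gamma'$. Choose a lift
$\tilde k$ and put
$$s(y)=\sigma(\tilde k)\,\tilde k^{-1}.$$
This is a lift of $y$, and it does not depend on the choice of $\tilde k$. By the Claim applied
to $k$, it does not depend on $\sigma$. Any two choices of $k$ are conjugate over $C'y$, so by the
Claim applied to $y$ it does not depend on $k$. Thus $s$ is well defined and
$\Gamma'$-equivariant.

Let $k$ realize $q$ over $C'yy'$, and take $\sigma',\sigma\in\Gamma'$ with $\sigma'k=y'k$ and
$\sigma(y'k)=yy'k$. Computing $s(y)$ from $y'k$ and its lift $\sigma'\tilde k$, we get
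$$s(y)s(y')=\sigma\sigma'(\tilde k)\,\sigma'(\tilde k)^{-1}\,\sigma'(\tilde k)\,\tilde k^{-1}
=s(yy').$$
Following $s$ by the product map gives an equivariant homomorphism $Y\to G^\circ$ that lifts
$Y\to G^\circ/Z$. It is definable by Corollary \ref{c-three} (2). Its image $J$ is invariant over
$C'$ and satisfies $JZ=G^\circ$, so $J=G^\circ$ by Theorem \ref{t-component}. Its kernel is
type-definable, small and central. Now apply Theorem \ref{t-split}.
\end{proof}

\begin{cor}
Every connected group that is hyperdefinable in the theory of atomless probability algebras is
definably isomorphic to $H/K$. Here $H$ is the group of random elements of a measurable family of
compact metrizable groups, and $K$ is a compact central subgroup.
\end{cor}

\begin{proof}
Let $T$ be the theory of a set with two elements, both named. Then the home sort of $T^R$ is a
copy of the event sort. A hyperdefinable group of $T$ is a Hausdorff quotient of a closed subset
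of $2^{\BN}$, with a group operation whose graph is closed. It is therefore a compact metrizable
group.
\end{proof}

\subsection{Groups in the Home Sort}

For groups in finitely many variables of the home sort, the fibers involve no hyperimaginaries.
Recall that a closed subset of $\cu K^m$ is \emph{definable} if the distance to it is a definable
predicate.

\begin{thm}\label{t-home}
Let $G\subseteq\cu K^m$ be a type-definable group, with $m$ finite.
\begin{enumerate}
\item Almost every fiber of $G$ is definably isomorphic to a type-definable group in a single
sort of $T^{\operatorname{eq}}$.
\item If $G$ is definable, then almost every fiber of $G$ is definably isomorphic to a group
interpretable in $T$.
\end{enumerate}
\end{thm}

We first record what this gives for two classical theories.

\begin{cor}
In the randomization of the theory of real closed fields, every group definable in the home sort
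is isogenous to the group of random elements of a measurable family of semialgebraic groups.
The same holds for algebraically closed fields of a fixed characteristic, with algebraic groups.
\end{cor}

This follows because both theories eliminate imaginaries, and groups definable in algebraically
closed fields are definably isomorphic to algebraic groups (see [Po]).

\begin{proof}[Proof of Theorem \ref{t-home}]
Identify the group $Y$ of Proposition \ref{p-Y} with $H=X'/E'$. Let $e$ represent the identity of
$H$. Let $C''\supseteq C'e$ be a countable set over which everything is defined, and let
$\Gamma''=\Aut(\cu N/C'')$. Let the fibers $X'_\omega$ and $E'_\omega$ be defined by decreasing
sequences of formulas $\xi_n(x)$ and $\theta_n(x,x')$ over $C''$.

Each property of the fibers considered below is a countable Boolean combination of first order
conditions on $C''$. If it fails with positive probability, it therefore fails throughout some
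nonzero $\sa U\in\cu E(C'')$ that is contained in one $\sa A_j$. In that case we partition $\sa U$
into events $\sa B,\sa B'$ with equal conditional probabilities over $C''$.

(1) We show that almost surely there is $n$ such that every $x\in X'_\omega$ with $\theta_n(x,e)$
represents the identity. Suppose this fails throughout $\sa U$. By fullness and countable gluing,
there is $u_n\in X'$ that equals $e$ off $\sa B$, satisfies $\theta_n(u_n,e)$ everywhere, and
represents a nontrivial element at almost every point of $\sa B$. Let $g_n\in D_{\sa A_j}$ lift
$[u_n]$.

Passing to a subsequence, let $\tp(u_n,g_n/C'')$ converge to $\tp(u,g/C'')$. Then $[u]=1$, so
$g\in Z$ and $g$ is constant. The type of a tuple over $C$ therefore determines its distance from
$g$, and does so continuously. As $m$ is finite, the measure of $\sa D_n=\ev{g_n\ne g}$ tends to
$0$. The group $\Gamma''_{\neg\sa D_n}$ fixes $g_n$. Hence it fixes $[u_n]$, and also $\sa B$,
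which is the event on which $[u_n]$ is nontrivial.

Once $\mu(\sa D_n)<\mu(\sa U)/2$, the events $\sa B\setminus\sa D_n$ and
$\sa B'\setminus\sa D_n$ both have positive conditional probability on some nonzero event of
$\cu E(C'')$. By Remark \ref{r-free} (3), an element of $\Gamma''_{\neg\sa D_n}$ moves a nonzero
part of $\sa B$ into $\sa B'$. This is a contradiction.

So almost surely the nontrivial elements of $H_\omega$ form a type-definable set. Using the group
operation, the complement of $E'_\omega$ in $(X'_\omega)^2$ is type-definable too. By compactness,
some $\theta=\theta_n$ agrees with $E'_\omega$ on $X'_\omega$ and is an equivalence relation on
the set defined by some $\xi_k$. This proves (1).

(2) We show that almost surely there is $n\ge k$ such that every realization of $\xi_n$ is
$\theta$-equivalent to an element of $X'_\omega$. This suffices: $H_\omega$ is then an
interpretable set, and its multiplication is first order definable by compactness.

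Suppose the assertion fails throughout $\sa U$. We may take $\sa U$ so that $\theta$ and $k$ do
not vary on it. For $n\ge k$ choose $u_n$ that equals $e$ off $\sa B$, satisfies $\xi_n$, and at
almost every $\omega\in\sa B$ is $\theta$-equivalent to no element of $X'_\omega$. In what follows,
types are over $C''\sa B$, and we pass to subsequences as needed.

Let $\tp(u_n)\to\tp(u)$. Then $u\in X'$ and $[u]\in Y(\sa B)$. Let $g\in D_{\sa A_j}$ lift $[u]$.
Restriction maps between type spaces are open, so there are $g_n\in\cu K^m$ with
$\tp(u_n,g_n)\to\tp(u,g)$. Since $G$ is definable, the distance from $g_n$ to $G$ tends to $0$.
We may therefore assume that $g_n\in G$.

Take $\sigma\in\Gamma''_{\sa U}$ with $\sigma\sa B=\sa B'$. Let $v_n\in X'$ represent the image in
$Y$ of $g_n^{-1}\sigma g_n\in D_{\sa A_j}$. Let
$$\tp(u_n,g_n,\sigma u_n,\sigma g_n,v_n)\to\tp(u,g,u',g',v).$$
Then $(u',g')\equiv_{C''}(u,g)$, so $u'\in X'$ and $g'$ lifts $[u']$. Also $g^{-1}g'$ lifts $[v]$.
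Hence $[v]=[u]^{-1}[u']$, which equals $[u']$ on $\sa B'$. So $\theta(v,u')$ holds throughout
$\sa B'$. But by the choice of $u_n$, the formula $\theta(v_n,\sigma u_n)$ fails throughout
$\sa B'$ for every $n$. This contradicts the convergence.
\end{proof}

\subsection{Two Examples}

The first example shows that the kernel in Theorem \ref{t-main} is needed, and the second shows
that $Z$ is needed.

\begin{ex}
Let $G=(\cu E,\triangle)/\{\bot,\top\}$. It is a quotient of the pointwise group with fiber
$\mathbb Z/2\mathbb Z$, so $G=G^\circ$. Let $C$ be arbitrary and let $0<\mu(\sa A)<1$. Cutting
$\sa A$ into two conjugate halves shows that $[\sa A]\in G_{\sa A}$. In the same way,
$[\sa A]=[\neg\sa A]\in G_{\neg\sa A}$. In a pointwise group these two subgroups meet trivially,
by Corollary \ref{c-three} (3). So $G$ is not definably isomorphic to a pointwise group.
\end{ex}

\begin{ex}
This example adapts a construction of Conversano and Pillay [CP]. Let $T$ be the theory of real
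closed fields. The universal cover of $\mathrm{SL}_2(\BR)$ is the central extension by
$\mathbb Z$ given by a normalized semialgebraic cocycle $\kappa$ with finite range (see [CP]).
Let $H$ be the pointwise group with fiber $\mathrm{SL}_2$. Regard $\BT^2=\BR^2/\mathbb Z^2$ as a
small hyperdefinable group, and let $\ell(t)=(t,\sqrt2\,t)\in\BT^2$. Let $G=H\times\BT^2$ with
$$(g,s)(h,t)=\Big(gh,\ s+t+\ell\Big(\int_\Omega\kappa(g,h)\Big)\Big).$$

The subgroup $H\times\ell(\BR)$ is invariant and has small index, so it contains $G^\circ$.
On the other hand, $G^\circ$ projects onto $H^\circ=H$, so $G/G^\circ$ is abelian. Identify real
matrices with deterministic random elements. For each event $\sa A$, the map
$(g,n)\mapsto(g\oplus_{\sa A}1,\ \ell(n\mu(\sa A)))$ is a homomorphism from the universal cover
to $G$. The universal cover is perfect, so the image lies in $G^\circ$.

It follows that $G^\circ\cap\BT^2=\ell(\BR)$, which is not closed. Thus $G^\circ$ is not
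type-definable. By Corollary \ref{c-three} (2), it is not the image of a pointwise group under a
homomorphism that is invariant over a countable set.
\end{ex}

\subsection{Some Questions}

In the last example, $Z=\ell(\BR)$ arises by integrating a bounded cocycle.

\begin{question}
Does the extension $G^\circ\to G^\circ/Z$ always arise by integrating bounded real-valued cocycles
on the fibers of $G$?
\end{question}

Theorem \ref{t-main} recovers the groups of $T$ from those of $T^R$. One can ask the same about
the whole theory.

\begin{question}
If $T_1^R$ and $T_2^R$ are bi-interpretable, must $T_1$ and $T_2$ be bi-interpretable as
continuous theories?
\end{question}

\section*{Review of notation}

\noindent $a\oplus_{\sa A}b$: the element equal to $a$ on $\sa A$ and to $b$ elsewhere.
\smallskip

\noindent $\Gamma_{\sa A}$: the automorphisms over $C$ that change nothing off $\sa A$.
\smallskip

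\noindent $\sigma_{\sa A}$: the automorphism acting as $\sigma$ on $\sa A$ and trivially elsewhere.
\smallskip

\noindent $D_{\sa A}$: the set of all $g^{-1}\sigma g$ with $g\in G$ and
$\sigma\in\Gamma_{\sa A}$.
\smallskip

\noindent $G_{\sa A}$: the group generated by $D_{\sa A}$.
\smallskip

\noindent $G^\circ=G_\top$: the least invariant subgroup of small index.
\smallskip

\noindent $Z$: the constants in $G_{\sa A}$, for any third $\sa A$.
\smallskip

\noindent $Y(\sa B)$: the direct factor of a split group that belongs to $\sa B$.

\section*{References}

[Al] Erik Alfsen. Compact Convex Sets and Boundary Integrals. Springer, 1971.

[AGK1] Uri Andrews, Isaac Goldbring, and H. Jerome Keisler. Definable Closure in Randomizations.
Annals of Pure and Applied Logic 166 (2015), 325--341.

[AGK2] Uri Andrews, Isaac Goldbring, and H. Jerome Keisler. Independence in Randomizations.
arXiv:1610.09270.

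[Be1] Ita\"i Ben Yaacov. Stability and Stable Groups in Continuous Logic. Journal of Symbolic
Logic 75 (2010), 1111--1136.

[Be2] Ita\"i Ben Yaacov. On Theories of Random Variables. Israel J. Math. 194 (2013), 957--1012.

[BBHU] Ita\"i Ben Yaacov, Alexander Berenstein, C. Ward Henson, and Alexander Usvyatsov. Model
Theory for Metric Structures. London Math. Society Lecture Note Series 350 (2008), 315--427.

[BK] Ita\"i Ben Yaacov and H. Jerome Keisler. Randomizations of Models as Metric Structures.
Confluentes Mathematici 1 (2009), 197--223.

[BU] Ita\"i Ben Yaacov and Alexander Usvyatsov. Continuous First Order Logic and Local Stability.
Trans. Amer. Math. Soc. 362 (2010), 5213--5259.

[BMa] Alessandro Berarducci and Marcello Mamino. Groups Definable in Two Orthogonal Sorts.
arXiv:1304.1380.

[Br] Alexander Berenstein. Definable Subgroups of Measure Algebras. Mathematical Logic Quarterly
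52 (2006), 367--374.

[BMu] Alexander Berenstein and Jorge Daniel Mu\~noz. Definable Connectedness of Randomizations of
Groups. Archive for Mathematical Logic 60 (2021).

[CO] Juan Felipe Carmona and Alf Onshuus. Definably Amenable Groups in Continuous Logic.
arXiv:2201.09971.

[CP] Annalisa Conversano and Anand Pillay. Connected Components of Definable Groups and
o-Minimality I. Advances in Math. 231 (2012), 605--623.

[Co] John B. Conway. A Course in Functional Analysis. Second edition, Springer, 1990.

[Ke] H. Jerome Keisler. Randomizing a Model. Advances in Math. 143 (1999), 124--158.

[La] Jimmie D. Lawson. Embeddings of Compact Convex Sets and Locally Compact Cones. Pacific
J. Math. 66 (1976), 443--453.

[Po] Bruno Poizat. Stable Groups. American Mathematical Society, 2001.

[Ro] James W. Roberts. A Compact Convex Set with No Extreme Points. Studia Math. 60 (1977),
255--266.

[Wa] Frank O. Wagner. The Right Angle to Look at Orthogonal Sets. arXiv:1310.6275.

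\end{document}
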